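\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bb}{{\bm\beta}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The detection boundary in degree corrected ERGMs]{A short proof of the detection boundary in degree corrected ERGMs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu and Mukherjee found the boundary for detecting a sparse set of popular vertices in the degree corrected two star Exponential Random Graph Model (ERGM), and showed that it drops at the critical point. We give a short proof of their upper and lower bounds in all parameter regimes, quoting only the FKG and GHS inequalities. In the non-uniqueness regime we select a phase by an external field of size $1/n$ instead of by conditioning, so that no conditional correlation estimates are needed. At criticality we use the fact that the couplings at each edge add up to $1-\frac1{n-1}<1$, which makes auxiliary variables and limit theorems unnecessary there.
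\end{abstract}

\maketitle

\section{Introduction}

Two exponential families are widely used to model networks. In an ERGM the sufficient statistics are subgraph counts \cite{CD,FS}, so the edges are dependent but all vertices play the same role. In the $\beta$-model the sufficient statistics are the degrees \cite{CDS}, so the vertices differ but the edges are independent. Detection of sparse signals was studied for the $\beta$-model in \cite{MMS}, and for Ising models in \cite{DMMY,MMY}.

Xu and Mukherjee \cite{XM} merged the two families into the degree corrected ERGM. They analyzed two tests for the general model, and their main result is the complete detection boundary in the two star case (Theorems \ref{thm:unique}--\ref{thm:critical} below). This paper gives a simpler proof of that result. We include the general tests as well, so that nothing has to be quoted from \cite{XM}.

\subsection{Degree corrected ERGM}
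Let $\cE$ be the set of the $N:=\binom n2$ unordered pairs from $[n]$, and let $\cE_i$ consist of the pairs containing $i$. We identify a simple graph $G$ on $[n]$ with its edge indicators $(G_e)_{e\in\cE}$, and write $d_i:=\sum_{e\in\cE_i}G_e$. Fix a connected graph $H$ on $\zeta\ge2$ vertices, and let $\mathsf N(H,G)$ count the injections $V(H)\to[n]$ which send every edge of $H$ to an edge of $G$. For $\theta>0$ and $\bb\in\R^n$, the degree corrected ERGM is
\begin{equation}\label{eq:ergm}
\P_\bb(G)\propto\exp\Big\{\frac{\theta}{n^{\zeta-2}}\mathsf N(H,G)+\sum_{i=1}^n\beta_id_i\Big\}.
\end{equation}
A scalar $h$ written in place of $\bb$ stands for the vector $h\one$.

\subsection{Hypothesis testing problem for $\bb$}
The parameters $\theta>0$ and $\beta_0\in\R$ are fixed and known. From one observed graph we wish to test
\begin{equation}\label{eq:test}
\mathcal H_0:\bb=\beta_0\one\qquad\text{against}\qquad\mathcal H_1:\bb\in\Xi(s,A),
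\end{equation}
where, for $1\le s\le n$ and $A>0$,
\[
\Xi(s,A):=\big\{\beta_0\one+{\bm\mu}:\ |\mathrm{supp}\,{\bm\mu}|\ge s,\ \ \mu_i\ge A\text{ for all }i\in\mathrm{supp}\,{\bm\mu}\big\}.
\]
Rounding $s$ up does not change this set, so we treat $s$ as an integer. A $\{0,1\}$ valued test $T_n$ has risk
\[
R(T_n):=\P_{\beta_0}(T_n=1)+\sup_{\bb\in\Xi(s,A)}\P_\bb(T_n=0).
\]
A sequence of tests is \emph{asymptotically powerful} if $R(T_n)\to0$, \emph{asymptotically not powerful} if $\liminf R(T_n)>0$, and \emph{asymptotically powerless} if $\liminf R(T_n)\ge1$.

Throughout, $n$ is large, $x_n\ll y_n$ means $x_n/y_n\to0$, and $x_n\lesssim y_n$ means $x_n\le Cy_n$ with $C$ depending only on the fixed parameters. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

\subsection{Main Results}
The five theorems below are those of \cite{XM}, up to small differences which we point out.

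\subsubsection{General degree corrected ERGMs}

\begin{defn}
For $e\in\cE$ and $\cF\subseteq\cE$, put
\[
p_e^\bb:=\P_\bb(G_e=1\mid G_f,\ f\ne e),\qquad X^\bb_\cF:=\sum_{e\in\cF}(G_e-p_e^\bb).
\]
Given a cutoff $L_n$, the \emph{conditionally centered sum test} rejects when $X_\cE^{\beta_0}>L_n$, and the \emph{conditionally centered max test} rejects when $\max_iX^{\beta_0}_{\cE_i}>L_n$.
\end{defn}

\begin{thm}\label{thm:sum}
In the model \eqref{eq:ergm}, the conditionally centered sum test is asymptotically powerful whenever $n\ll L_n\ll ns\min(A,1)$.
\end{thm}

The statement in \cite{XM} has $A$ in place of $\min(A,1)$, which is equivalent for bounded $A$. For unbounded $A$ the truncation is needed, since a signal at one vertex changes $\sum_ep_e^\bb$ by less than $n$.

\begin{thm}\label{thm:max}
In the model \eqref{eq:ergm}, there are constants $\kappa,C$ such that the conditionally centered max test with $L_n=C\sqrt{n\log n}$ is asymptotically powerful whenever $A\ge\kappa\sqrt{(\log n)/n}$.
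\end{thm}

\subsubsection{Degree Corrected Two-star ERGM}
Set
\[
Y_e:=2G_e-1,\qquad k_i:=\sum_{e\in\cE_i}Y_e,\qquad M:=\sum_{e\in\cE}Y_e=\frac12\sum_{i=1}^nk_i,
\]
and write $e\sim f$ if $e$ and $f$ share exactly one vertex. The degree corrected two star ERGM is
\begin{equation}\label{eq:twostar}
\P_\bb(Y):=\frac1{Z(\bb)}\exp\Big\{\frac{\theta}{n-1}\sum_{\{e,f\}:\,e\sim f}Y_eY_f+\frac12\sum_{i=1}^n\beta_ik_i\Big\}.
\end{equation}
The first sum equals $\frac12\sum_ik_i^2-N$. In the next three theorems we consider the problem \eqref{eq:test} for this model, with $s=n^b$ and $A=n^t$ for fixed $b\in(0,1)$ and $t<0$.

\begin{defn}
The uniqueness regime $\Theta_1$ consists of the pairs $(\theta,\beta_0)\in(0,\infty)\times\R$ with $\theta<\frac12$ or $\beta_0\ne0$. The non-uniqueness regime is $\Theta_2:=(\frac12,\infty)\times\{0\}$, and the critical point is $\Theta_3:=\{(\frac12,0)\}$.
\end{defn}

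\begin{thm}\label{thm:unique}
Let $(\theta,\beta_0)\in\Theta_1$.
\begin{enumerate}
\item[(a)] For $b\ge\frac12$ and $b+t<0$, every sequence of tests is asymptotically powerless.
\item[(b)] For $b\ge\frac12$ and $b+t>0$, the test of Theorem \ref{thm:sum} is asymptotically powerful.
\item[(c)] For $b<\frac12$ and $t\le-\frac12$, every sequence of tests is asymptotically powerless.
\item[(d)] For $b<\frac12$ and $t>-\frac12$, the test of Theorem \ref{thm:max} is asymptotically powerful.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:nonunique}
Let $(\theta,\beta_0)\in\Theta_2$.
\begin{enumerate}
\item[(a)] For $b\ge\frac12$ and $b+t<0$, every sequence of tests is asymptotically not powerful.
\item[(b)] For $b\ge\frac12$ and $b+t>0$, the test of Theorem \ref{thm:sum} is asymptotically powerful.
\item[(c)] For $b<\frac12$ and $t\le-\frac12$, every sequence of tests is asymptotically not powerful.
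\item[(d)] For $b<\frac12$ and $t>-\frac12$, the test of Theorem \ref{thm:max} is asymptotically powerful.
\end{enumerate}
In (a) and (c) one has in fact $\liminf R(T_n)\ge\frac12$.
\end{thm}

\begin{thm}\label{thm:critical}
Let $(\theta,\beta_0)=(\frac12,0)$.
\begin{enumerate}
\item[(a)] For $b+t+\frac12<0$, every sequence of tests is asymptotically powerless.
\item[(b)] For $b+t+\frac12>0$, put $\gamma:=\min(b,\,b+t+\frac12)>0$. The test which rejects when $\sum_ik_i>L_n$ is asymptotically powerful whenever $n^{3/2}\ll L_n\ll n^{3/2+\gamma/3}$.
\end{enumerate}
\end{thm}

In \cite{XM}, part (a) of the last theorem is stated with ``not powerful'' (though the argument there gives ``powerless''), and part (b) asserts only that a suitable $L_n\gg n^{3/2}$ exists.

\subsection{Main Contributions and Future Scope}
We compare with the arXiv version of \cite{XM}. Most of its length goes into the lower bound in $\Theta_2$ and the upper bound at $\Theta_3$, and it also relies on variance bounds and a limit theorem from \cite{MX}. We replace these three ingredients as follows.

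\emph{The lower bound in $\Theta_2$.} The null distribution has two phases. In \cite{XM}, as in \cite{DMMY}, one of them is selected by conditioning on an increasing event. The GHS inequality is then unavailable, and \cite{XM} controls the conditional correlations of orders two and three, under the alternative, through two systems of recursive estimates. We instead add the uniform field $1/n$. The model remains a ferromagnet, so GHS applies, and FKG shows that adding the field can only decrease the likelihood ratio. What is left is a single estimate on the scalar $M$ in a model with no signal (Lemma \ref{lem:well}).

\emph{The upper bound at $\Theta_3$.} The proof in \cite{XM} combines moment bounds for auxiliary variables, a change of measure, and the non-Gaussian limit law of $M$. We bound the variance of $M$ by FKG, bound its mean by a cubic inequality, and apply Chebyshev's inequality.

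\emph{The variance bounds.} In $\Theta_1\cup\Theta_3$ these follow in a few lines from FKG and GHS, so no result of \cite{MX} is needed.

Several parts of the argument are not new. The deduction of Theorems \ref{thm:sum} and \ref{thm:max} from Lemma \ref{lem:conc} follows \cite{MMY,XM}, and the proof of that lemma is Chatterjee's \cite{Ch}, written without the exchangeable pair. The second moment method combined with GHS (Lemmas \ref{lem:second} and \ref{lem:reduce}) follows \cite{XM}; see also \cite{DMMY}. Inequality \eqref{eq:mf} is a form of the classical mean field bound on correlations \cite{Gr,Si}, and cube root lower bounds on the critical magnetization are classical for uniform fields \cite{ABF}. The auxiliary variables of Section \ref{sec:aux} come from \cite{PN,MX}, and comparison of their density with a Gaussian is also used in \cite{MX,XM}. Selecting a phase by a small field is an old device in statistical physics; the contribution here is its use in the testing lower bound.

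Our lower bounds depend on the interaction being between pairs of edges. They do not address a general graph $H$, or the sharp constants when $b<\frac12$. Both questions were raised in \cite{XM}.

\subsection{Outline}
Section \ref{sec:upper} contains all the upper bounds, and Section \ref{sec:lower} all the lower bounds. Lemma \ref{lem:well}, which is needed only in $\Theta_2$, is proved in Section \ref{sec:aux}.

\section{Proof of Theorems \ref{thm:sum} and \ref{thm:max}, and of the two star upper bounds}\label{sec:upper}

Let $\psi(x):=e^x/(1+e^x)$, and let $G^{e+}$ and $G^{e-}$ be the graph $G$ with $e$ present and absent respectively. In both models \eqref{eq:ergm} and \eqref{eq:twostar}, for $e=\{i,j\}$ we have $p_e^\bb=\psi(\tau_e(G)+\beta_i+\beta_j)$, where $\tau_e$ depends neither on $G_e$ nor on $\bb$, and
\begin{equation}\label{eq:K}
|\tau_e(G)|\le K,\qquad\sum_{f\in\cE}\big|\tau_f(G^{e+})-\tau_f(G^{e-})\big|\le K
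\end{equation}
for a constant $K$. Indeed, in \eqref{eq:twostar} we have $\tau_e=\frac{2\theta}{n-1}\sum_{f\sim e}Y_f$, and $K=8\theta$ works. In \eqref{eq:ergm} we have $\tau_e=\theta n^{2-\zeta}[\mathsf N(H,G^{e+})-\mathsf N(H,G^{e-})]$. At most $2|E(H)|n^{\zeta-2}$ injections send an edge of $H$ to $e$, and each of them uses fewer than $|E(H)|$ other pairs $f$, so $K=2\theta|E(H)|^2$ works.

\begin{lem}\label{lem:conc}
Let $D:=1+K/4$. In either model, for all $\bb\in\R^n$, nonempty $\cF\subseteq\cE$ and $x>0$,
\[
\P_\bb\big(|X_\cF^\bb|\ge x\big)\le2\exp\Big\{-\frac{x^2}{D|\cF|}\Big\}.
\]
\end{lem}

\begin{proof}
Write $X=X^\bb_\cF$, $p_e=p_e^\bb$, $X^{e\pm}=X(G^{e\pm})$ and $\varphi(\lambda)=\E_\bb e^{\lambda X}$. By \eqref{eq:K} and $0\le\psi'\le\frac14$ we have $|X^{e+}-X^{e-}|\le D$. Averaging over $G_e$ first in the term indexed by $e$ gives
\[
\varphi'(\lambda)=\sum_{e\in\cF}\E_\bb\big[(G_e-p_e)e^{\lambda X}\big]=\sum_{e\in\cF}\E_\bb\Big[p_e(1-p_e)\big(e^{\lambda X^{e+}}-e^{\lambda X^{e-}}\big)\Big].
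\]
For $p\in[0,1]$, the bound $|e^y-e^z|\le\frac12|y-z|(e^y+e^z)$ implies
\[
p(1-p)|e^y-e^z|\le\tfrac12|y-z|\big(pe^y+(1-p)e^z\big).
\]
Hence $|\varphi'(\lambda)|\le\frac12D|\cF||\lambda|\varphi(\lambda)$, and so $\varphi(\lambda)\le e^{D|\cF|\lambda^2/4}$. Markov's inequality with $\lambda=\pm2x/(D|\cF|)$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sum}}
Let $\bb=\beta_0\one+{\bm\mu}\in\Xi(s,A)$, and let $\delta>0$ be the minimum of $\psi'(x)$ over $|x|\le K+2|\beta_0|+1$. For every $e\in\cE$,
\begin{equation}\label{eq:drift}
p_e^\bb-p_e^{\beta_0}\ge\delta\min(A,1)\,1\{e\text{ meets }\mathrm{supp}\,{\bm\mu}\}.
\end{equation}
At least $s(n-1)/2$ pairs meet the support, so $X_\cE^{\beta_0}\ge X_\cE^\bb+2L_n$ for large $n$. By Lemma \ref{lem:conc}, both error probabilities are at most $2\exp\{-L_n^2/(DN)\}$, which tends to $0$. \qed

\subsection{Proof of Theorem \ref{thm:max}}
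Take $C=\sqrt{2D}$ and $\kappa=3C/\delta$. Lemma \ref{lem:conc} gives $\P_\bb(|X^\bb_{\cE_i}|\ge L_n)\le2n^{-2}$ for all $\bb$ and $i$, so the type I error is at most $2/n$. For $\bb\in\Xi(s,A)$ and $i\in\mathrm{supp}\,{\bm\mu}$, \eqref{eq:drift} gives $X^{\beta_0}_{\cE_i}\ge X^\bb_{\cE_i}+2L_n$ for large $n$. Thus the type II error is at most $2n^{-2}$. \qed

\subsection{Proof of parts (b) and (d) of Theorems \ref{thm:unique} and \ref{thm:nonunique}}
The two proofs above cover the model \eqref{eq:twostar}. In (b) we have $s\min(A,1)\to\infty$, and in (d) we have $\sqrt{(\log n)/n}\ll A$. \qed

\subsection{Proof of Theorem \ref{thm:critical} part (b)}
From now on the model is \eqref{eq:twostar}. We quote two classical facts about a measure on $\{-1,1\}^\cE$ proportional to $\exp\{\sum_{\{e,f\}}J_{ef}Y_eY_f+\sum_eh_eY_e\}$ with all $J_{ef}\ge0$. ``Increasing'' means nondecreasing in each coordinate.
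\begin{itemize}
\item \textbf{FKG} \cite{FKG}. For arbitrary real $(h_e)$, any two increasing functions of $Y$ have nonnegative covariance.
\item \textbf{GHS} \cite{GHS,Le}. On the set where all $h_e\ge0$, each $\Cov(Y_e,Y_f)$ is a nonincreasing function of every field. The case $e=f$ is included.
\end{itemize}
Our model has this form, with $h_{\{i,j\}}=(\beta_i+\beta_j)/2$. Since $\partial_{\beta_i}\E_\bb U=\frac12\Cov_\bb(U,k_i)$, FKG shows that
\begin{equation}\label{eq:mono}
\E_\bb U\text{ is increasing in }\bb\text{ for every increasing function }U.
\end{equation}
We also use \emph{spin flip symmetry}: if $Y$ has law $\P_\bb$, then $-Y$ has law $\P_{-\bb}$.

For $e=\{i,j\}$ we have $\E_\bb(Y_e\mid Y_f,\ f\ne e)=\tanh g_e$, where
\begin{equation}\label{eq:g}
g_e:=\frac{\theta}{n-1}\sum_{f\sim e}Y_f+\frac{\beta_i+\beta_j}2=\frac{\theta(k_i+k_j-2Y_e)}{n-1}+\frac{\beta_i+\beta_j}2.
\end{equation}
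With $\rho:=2\theta\frac{n-2}{n-1}$, summing \eqref{eq:g} gives
\begin{align}
\sum_{e\in\cE}g_e&=\rho M+\frac{n-1}2\sum_{i=1}^n\beta_i,\label{eq:sumall}\\
\sum_{e\in\cE_i}g_e&=\frac{\theta}{n-1}\big[(n-4)k_i+2M\big]+\sum_{j\ne i}\frac{\beta_i+\beta_j}2.\label{eq:sumstar}
\end{align}
Note that $1-\rho=\frac1{n-1}$ is still positive at $\theta=\frac12$. Finally let $r(x):=x-\tanh x$. This function is odd and increasing, and $|r(x)|\le|x|^3/3$.

\begin{lem}\label{lem:var}
The following bounds hold uniformly over $\bb\in\R^n$.
\begin{enumerate}
\item[(a)] If $\theta\le\frac12$, then $\Var_\bb(M)\le N/(1-\rho)$.
\item[(b)] If $\theta=\frac12$, then $\Var_\bb(k_i)\le4n$ and $\|k_i-\E_\bb k_i\|_3\lesssim\sqrt n$ under $\P_\bb$.
\end{enumerate}
\end{lem}

\begin{proof}
For all $e,f\in\cE$ we claim that
\begin{equation}\label{eq:mf}
\Cov_\bb(Y_e,Y_f)\le1\{e=f\}+\Cov_\bb(g_e,Y_f).
\end{equation}
For $e\ne f$ the left side equals $\Cov_\bb(\tanh g_e,Y_f)$, and $\Cov_\bb(r(g_e),Y_f)\ge0$ by FKG. For $e=f$ the left side is at most $1$, and $\Cov_\bb(g_e,Y_e)\ge0$ by FKG.

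(a) Summing \eqref{eq:mf} over $e$ and using \eqref{eq:sumall} gives $\Cov_\bb(M,Y_f)\le1+\rho\Cov_\bb(M,Y_f)$. Thus $\Cov_\bb(M,Y_f)\le1/(1-\rho)$, and we sum over $f$.

(b) The last bound gives $\Cov_\bb(M,k_i)\le(n-1)^2$. Summing \eqref{eq:mf} over $e,f\in\cE_i$ and using \eqref{eq:sumstar}, we get
\[
\Var_\bb(k_i)\le(n-1)+\frac12\Var_\bb(k_i)+\frac{\Cov_\bb(M,k_i)}{n-1},
\]
so $\Var_\bb(k_i)\le4n$. The second derivative of $\lambda\mapsto\log\E_\bb e^{\lambda k_i}$ is the variance of $k_i$ when $\beta_i$ is replaced by $\beta_i+2\lambda$, so it too is at most $4n$. Therefore $\E_\bb e^{\lambda(k_i-\E_\bb k_i)}\le e^{2n\lambda^2}$ for all real $\lambda$, and taking $\lambda=\pm n^{-1/2}$ bounds the third moment.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:critical} part (b)]
The rejection region $\{2M>L_n\}$ is increasing and invariant under relabeling the vertices. By \eqref{eq:mono}, the worst type II error is therefore at most the one at
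\[
\bb:=a\one_{[s]},\qquad a:=\min(A,n^{-1/2}),
\]
where $\one_S$ is the indicator vector of $S$. We have $\E_0M=0$, and by Lemma \ref{lem:var} the variance of $M$ is at most $n^3$ under both $\P_0$ and $\P_\bb$. By Chebyshev's inequality it suffices to prove
\begin{equation}\label{eq:z}
z:=1+n^{-3/2}\,\E_\bb M\gtrsim n^{\gamma/3}.
\end{equation}

An odd increasing function of $Y$ has mean zero under $\P_0$, and so has nonnegative mean under $\P_\bb$ by \eqref{eq:mono}. This gives $z\ge1$, $\E_\bb k_i\ge0$, and
\[
\E_\bb g_e-\E_\bb Y_e=\E_\bb r(g_e)\ge\E_\bb\, r\Big(\frac{\theta}{n-1}\sum_{f\sim e}Y_f\Big)\ge0.
\]
Summing over $e\in\cE_i$ and using \eqref{eq:sumstar}, we obtain
\[
\E_\bb k_i\le\frac12\E_\bb k_i+\frac{\E_\bb M}{n-1}+na,
\]
so $0\le\E_\bb k_i\lesssim z\sqrt n$. Lemma \ref{lem:var}(b) now gives $\|k_i\|_3\lesssim z\sqrt n$, and then $\|g_e\|_3\lesssim z/\sqrt n$ by \eqref{eq:g}. Finally, sum the identity $\E_\bb g_e-\E_\bb Y_e=\E_\bb r(g_e)$ over all $e\in\cE$. By \eqref{eq:sumall},
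\[
\frac{(n-1)sa}2=\frac{\E_\bb M}{n-1}+\sum_{e\in\cE}\E_\bb r(g_e)\lesssim z\sqrt n+n^2\Big(\frac z{\sqrt n}\Big)^3\lesssim z^3\sqrt n.
\]
Hence $z^3\gtrsim sa\sqrt n\ge n^\gamma$, which is \eqref{eq:z}.
\end{proof}

\section{Proof of the lower bounds in Theorems \ref{thm:unique}, \ref{thm:nonunique} and \ref{thm:critical}}\label{sec:lower}

Fix $s$ disjoint subsets of $[n]$, each of size $\lfloor n/s\rfloor\ge n/(2s)$. Form a random set $S$ by choosing one vertex from each, uniformly and independently. For $h\in\R$ define the likelihood ratio
\begin{equation}\label{eq:LR}
\Lambda_h(Y):=\E_S\frac{\P_{h\one+A\one_S}(Y)}{\P_h(Y)}=\E_S\frac{U_S(Y)}{\E_hU_S},\qquad U_S:=\exp\Big\{\frac A2\sum_{i\in S}k_i\Big\},
\end{equation}
where $\E_S$ averages over $S$ only. Note that $\E_h\Lambda_h=1$. As $\beta_0\one+A\one_S\in\Xi(s,A)$, every test satisfies
\begin{equation}\label{eq:risk}
R(T_n)\ge\E_{\beta_0}\big[T_n+(1-T_n)\Lambda_{\beta_0}\big]\ge\E_{\beta_0}\min(1,\Lambda_{\beta_0})\ge1-\E_{\beta_0}|\Lambda_{\beta_0}-1|.
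\end{equation}

\begin{lem}\label{lem:second}
Let $v,w\ge0$. If $\Cov_\bb(k_i,k_j)\le v+w1\{i=j\}$ for all $i,j$ and all $\bb\in[h,h+2A]^n$, then
\[
\E_h(\Lambda_h-1)^2\le\exp\Big\{\frac{vs^2A^2}4+\frac{2s^2}n\big(e^{wA^2/4}-1\big)\Big\}-1.
\]
\end{lem}

\begin{proof}
Let $S'$ be an independent copy of $S$, and put $\ell(x,y):=\log Z(h\one+x\one_S+y\one_{S'})$. Then
\[
\E_h\Lambda_h^2=\E_{S,S'}\exp\big\{\ell(A,A)-\ell(A,0)-\ell(0,A)+\ell(0,0)\big\}.
\]
The exponent is the integral over $[0,A]^2$ of
\[
\partial_x\partial_y\ell=\frac14\sum_{i\in S,\,j\in S'}\Cov_{h\one+x\one_S+y\one_{S'}}(k_i,k_j)\le\frac{vs^2+w|S\cap S'|}4.
\]
Since $|S\cap S'|$ is binomial with mean at most $2s^2/n$, we have $\E e^{\lambda|S\cap S'|}\le\exp\{\frac{2s^2}n(e^\lambda-1)\}$ for $\lambda\ge0$. The lemma follows.
\end{proof}

The hypotheses of parts (a) and (c) of Theorems \ref{thm:unique} and \ref{thm:nonunique} each imply
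\begin{equation}\label{eq:small}
sA\to0\qquad\text{and}\qquad nA^2\le1,
\end{equation}
so we treat these parts together. The next lemma reduces them to one variance bound.

\begin{lem}\label{lem:reduce}
Assume \eqref{eq:small}. Let $\eta=\eta_n\ge0$ satisfy $\Var_\eta(M)\lesssim n^2$, and let $h=h_n$ be such that $[h,h+2A]$ lies in $[\eta,\infty)$ or in $(-\infty,-\eta]$. Then $\E_h|\Lambda_h-1|\to0$.
\end{lem}

\begin{proof}
The degrees are exchangeable under $\P_\eta$, so
\[
4\Var_\eta(M)=n\Var_\eta(k_1)+n(n-1)\Cov_\eta(k_1,k_2).
\]
Both terms on the right are nonnegative by FKG. Hence $\Cov_\eta(k_i,k_j)\le C+Cn1\{i=j\}$ for a constant $C$. The same bound holds for all $\bb\in[\eta,\infty)^n$ by GHS, and then for all $\bb\in(-\infty,-\eta]^n$ by spin flip symmetry. Apply Lemma \ref{lem:second} with $v=C$ and $w=Cn$. Since $nA^2\le1$, the exponent there is $O(s^2A^2)$, which tends to $0$.
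\end{proof}

\subsection{Proof of parts (a) and (c) of Theorem \ref{thm:unique}}
By \eqref{eq:risk}, it suffices to find $\eta$ for which Lemma \ref{lem:reduce} applies with $h=\beta_0$. If $\beta_0=0$, then $\theta<\frac12$, and Lemma \ref{lem:var}(a) gives $\Var_0(M)\le N/(1-2\theta)$. So $\eta=0$ works. If $\beta_0\ne0$, take $\eta=|\beta_0|/2$. The condition on $[h,h+2A]$ holds for large $n$ because $A\to0$, and by GHS
\[
\eta\Var_\eta(M)\le\int_0^\eta\Var_y(M)\,dy=\E_\eta M-\E_0M\le N.
\]
Thus $\Var_\eta(M)\lesssim n^2$, as required. \qed

\subsection{Proof of Theorem \ref{thm:critical} part (a)}
By Lemma \ref{lem:var}(b) and the Cauchy--Schwarz inequality, Lemma \ref{lem:second} applies with $h=0$, $v=4n$ and $w=0$. Hence $\E_0(\Lambda_0-1)^2\le e^{ns^2A^2}-1\to0$, and \eqref{eq:risk} gives the result. \qed

\subsection{Proof of Theorem \ref{thm:nonunique} parts (a) and (c)}
Here $\theta>\frac12$ and $\beta_0=0$. Let $m$ be the positive solution of $m=\tanh(2\theta m)$. The following estimate is proved in Section \ref{sec:aux}.

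\begin{lem}\label{lem:well}
If $\theta>\frac12$, then $\E_h\big(|M|-Nm\big)^2\lesssim n^2$ uniformly over $0\le h\le1/n$.
\end{lem}

Set $h:=1/n$. We first check that this field selects the positive phase. Spin flip symmetry of $\P_0$ gives $\P_h(M=-j)=e^{-2hj}\,\P_h(M=j)$, and so
\[
\E_h\big(M-|M|\big)^2=4\,\E_h\big[M^2e^{-2hM}1\{M>0\}\big]\le4h^{-2}=4n^2.
\]
With Lemma \ref{lem:well}, this shows $\E_h(M-Nm)^2\lesssim n^2$. In particular $\E_hM\le Nm+Cn$ for a constant $C$, and $\Var_h(M)\lesssim n^2$. Lemma \ref{lem:reduce} with $\eta=h$ now gives
\begin{equation}\label{eq:Lh}
\E_h|\Lambda_h-1|\to0.
\end{equation}

It remains to remove the field. Each $U_S$ is increasing, so $\E_0U_S\le\E_hU_S$ by \eqref{eq:mono}. By \eqref{eq:LR} this means that
\[
\Lambda_0(Y)\ge\Lambda_h(Y)\quad\text{for every }Y.
\]
Fix $x>0$ and let $B:=\{M\ge Nm-xn\}$. For $Y\in B$, Jensen's inequality gives
\[
\frac{\P_0(Y)}{\P_h(Y)}=\frac{e^{-hM}}{\E_he^{-hM}}\le e^{h(\E_hM-M)}\le e^{C+x}.
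\]
By symmetry, Chebyshev's inequality and Lemma \ref{lem:well} at field $0$, there is a constant $C'$, not depending on $x$, such that
\[
\P_0(B)\ge\frac12\P_0\big(|M|\ge Nm-xn\big)\ge\frac12-\frac{C'}{x^2}.
\]
Inserting the last three displays into the bound $R(T_n)\ge\E_0\min(1,\Lambda_0)$ of \eqref{eq:risk}, we get
\[
R(T_n)\ge\E_0\big[\min(1,\Lambda_h)1_B\big]\ge\frac12-\frac{C'}{x^2}-e^{C+x}\,\E_h|\Lambda_h-1|.
\]
Let $n\to\infty$, using \eqref{eq:Lh}, and then let $x\to\infty$. This proves $\liminf R(T_n)\ge\frac12$. \qed

\section{Proof of Lemma \ref{lem:well} by auxiliary variables}\label{sec:aux}

Define
\[
q_h(x):=\theta x^2-\log\cosh(2\theta x+h)-c_h,
\]
with $c_h$ chosen so that $\min q_h=0$. Then $q_h''\le2\theta$, and $|q_h''|$ and $|q_h'''|$ are bounded by constants depending only on $\theta$. Since $\log\cosh$ and $\tanh$ are $1$-Lipschitz, we also have $|q_h-q_0|\le2h$ and $|q_h'-q_0'|\le2\theta h$.

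On $[0,\infty)$ the function $q_0'(x)=2\theta[x-\tanh(2\theta x)]$ is strictly convex, starts at $0$ with negative slope, and tends to infinity. So it has a single positive zero $m$, we have $q_0''(m)>0$, and the even function $q_0$ vanishes exactly at $\pm m$. The ratio $(q_0(x)+|q_0'(x)|)/|x-m|$ is therefore continuous and positive on $[0,\infty)\setminus\{m\}$. It tends to $q_0''(m)$ at $m$ and to infinity at infinity, so it is bounded away from $0$. Consequently
\begin{equation}\label{eq:calc}
\big||x|-m\big|\lesssim q_h(x)+|q_h'(x)|+h\qquad\text{for all }x\in\R.
\end{equation}
We will apply this to a slightly smoothed version of $M/N$.

\subsection{The auxiliary variables}
Let $Y$ have law $\P_h$. As in \cite{PN,MX}, set
\[
\phi_i:=\frac{k_i}{n-1}+\frac{W_i}{\sqrt{\theta(n-1)}},
\]
where the $W_i$ are i.i.d.\ standard Gaussians independent of $Y$. The terms in $\sum_ik_i^2$ cancel in the joint density of $(Y,\phi)$, which is proportional to
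\[
\exp\Big\{-\frac{\theta(n-1)}2|\phi|^2+\sum_{i<j}Y_{\{i,j\}}\big[\theta(\phi_i+\phi_j)+h\big]\Big\}.
\]
Summing over $Y$, we find that $\phi$ has density proportional to $e^{-F}$, where
\begin{equation}\label{eq:F1}
F(\phi):=\frac{\theta(n-1)}2|\phi|^2-\sum_{i<j}\log\cosh\big[\theta(\phi_i+\phi_j)+h\big]-Nc_h.
\end{equation}
Write $\phi=u\one+\xi$ with $u\in\R$ and $\xi\perp\one$, and put $\xi_e:=(\xi_i+\xi_j)/2$ for $e=\{i,j\}$. We have
\[
\frac{n-1}2|\phi|^2=\sum_{i<j}\Big[\frac{(\phi_i-\phi_j)^2}4+\frac{(\phi_i+\phi_j)^2}4\Big]=\frac n4|\xi|^2+\sum_{e\in\cE}(u+\xi_e)^2,
\]
so $F$ is a sum of nonnegative terms:
\begin{equation}\label{eq:F2}
F=\frac{\theta n}4|\xi|^2+\sum_{e\in\cE}q_h(u+\xi_e).
\end{equation}

\subsection{Two moment bounds}
We claim that
\begin{equation}\label{eq:two}
\|F(\phi)\|_2\lesssim n\qquad\text{and}\qquad\|\partial_uF(\phi)\|_2\lesssim n.
\end{equation}

For the second bound, integrate by parts in $u$. There are no boundary terms, as $e^{-F}$ has Gaussian decay, and we get
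\[
\E(\partial_uF)^2=\E\,\partial_u^2F=\sum_{e\in\cE}\E\,q_h''(u+\xi_e)\le2\theta N.
\]

For the first bound, let $m_h$ be a minimizer of $q_h$. By \eqref{eq:F2}, $F$ attains its minimum value $0$ at $m_h\one$. By \eqref{eq:F1} and the convexity of $\log\cosh$, its Hessian is at most $\theta nI$. Thus $F\le\frac{\theta n}2|\phi-m_h\one|^2$, and
\[
\int_{\R^n}e^{-F}d\phi\ge\Big(\frac{2\pi}{\theta n}\Big)^{n/2}.
\]
Next, discard all but one term of the sum over $e$ in \eqref{eq:F2}, and integrate first over $u$ and then over $\xi$. Since $d\phi=\sqrt n\,du\,d\xi$, this gives
\[
\int_{\R^n}e^{-F/2}d\phi\le\sqrt n\,\Big(\frac{8\pi}{\theta n}\Big)^{(n-1)/2}\int_\R e^{-q_h(x)/2}dx,
\]
and the last integral is bounded uniformly in $h\in[0,1]$. Dividing, we obtain $\E e^{F/2}\lesssim n2^n\lesssim e^n$. Hence $\P(F>2n+y)\lesssim e^{-y/2}$ for $y\ge0$. As $F\ge0$, this proves \eqref{eq:two}.

\subsection{Completing the proof}
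We have $\sum_e\xi_e=0$, and $\sum_e\xi_e^2\le\frac n2|\xi|^2\le2F/\theta$ by \eqref{eq:F2}. Expand $q_h$ and $q_h'$ around $u$. The linear terms cancel, and the remainders are controlled by the bounds on $q_h''$ and $q_h'''$, so
\[
\Big|\sum_eq_h(u+\xi_e)-Nq_h(u)\Big|+\Big|\sum_eq_h'(u+\xi_e)-Nq_h'(u)\Big|\lesssim F.
\]
The first sum lies in $[0,F]$, and the second equals $\partial_uF$. Combining this with \eqref{eq:calc} and $Nh\le n$, we get
\[
N\big||u|-m\big|\lesssim F+|\partial_uF|+n.
\]
By \eqref{eq:two}, it follows that $\big\|N|u|-Nm\big\|_2\lesssim n$. Finally, $u$ is the average of the $\phi_i$, so $Nu-M$ is a centered Gaussian with variance $N/(2\theta)$. The triangle inequality gives $\big\||M|-Nm\big\|_2\lesssim n$, which is the assertion of Lemma \ref{lem:well}. \qed

\end{document}
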